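# Degenerations of Equivariant Plateau Problems

Claude

*Autonomous unpublished manuscript*

**Abstract:** Kapovich, and later Gallo, Kapovich and Marden, asked how a divergent path of complex projective structures behaves when its holonomy converges. We show that such a path need not single out any curve or lamination, even when the limit holonomy has convex cocompact image. Let $\Sigma$ bound a handlebody of genus at least $4$, and let $\theta$ be any Schottky representation of that handlebody. We construct a path of projective structures whose holonomy converges to $\theta$ and whose accumulation set in Thurston's boundary is the entire limit set of the handlebody group. Modulo the mapping class group, this path accumulates on every Schottky uniformisation of every Riemann surface of that genus.

**Key Words:** Plateau problem, complex projective structures, holonomy, Schottky groups, handlebodies, Thurston compactification

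**AMS Subject Classification:** 57M50 (30F40, 32G15)

## 1 - Introduction.

This paper concerns the ways in which equivariant Plateau problems in hyperbolic space degenerate while their holonomy converges.

Let $\Sigma$ be a closed, oriented, pointed surface of genus $g$, with universal cover $\tilde\Sigma$ and fundamental group $\pi$. The group $G=SL(2,\mathbb C)$ acts on $\hat{\mathbb C}=\partial_\infty\mathbb H^3$. The following notion comes from Labourie [11] and Smith [14].

**Definition 1.1.** *An equivariant Plateau problem is a pair $(\varphi,\rho)$, where $\rho:\pi\to G$ is a homomorphism and $\varphi:\tilde\Sigma\to\hat{\mathbb C}$ is an orientation preserving, $\rho$-equivariant local homeomorphism.*

Such a pair is a developing map and a lifted holonomy of a complex projective structure. Let $\mathcal D$ be the space of these pairs modulo isotopy, with its usual topology (see [3]). For $x\in\mathcal D$, we denote its holonomy by $\mathrm{hol}(x)$ and its underlying point of Teichmüller space by $X(x)\in\mathcal T$. Based mapping classes act on $\mathcal D$ from the right, with $\mathrm{hol}(x\cdot f)=\mathrm{hol}(x)\circ f_*$.

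**Theorem 1.2 [Hejhal, 1975; Gallo, Kapovich, Marden, 2000].** *The map $\mathrm{hol}:\mathcal D\to\mathrm{Hom}(\pi,G)$ is a local homeomorphism onto the set of non-elementary representations. It is not a covering map.*

The existence statement, proved in [5], is extended to variable curvature in [14]. The last statement, proved in [7], leads to the following question ([9, Problem 1] and [5, Problem 12.5.1], as formulated in [1]).

**Problem 1.3.** *Suppose that a path of projective structures leaves every compact set and that its holonomy converges. What is its asymptotic behaviour?*

Two kinds of behaviour are known.

- The path may pinch a fixed multicurve, as at the cusps of a Bers slice [13]. Baba [1] describes the limit when a single curve is pinched. He also finds examples where this curve has trivial limit holonomy.
- The path may run out a degenerate end of a Kleinian group, and thereby determine an ending lamination.

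In either case, the path singles out one topological lamination. One might hope to answer Problem 1.3 by attaching such an end invariant to every path. We show that this cannot be done.

Let $V$ be a handlebody bounded by $\Sigma$. A **meridian** is an essential simple closed curve of $\Sigma$ which bounds a disc in $V$. Let $\Lambda$ be the closure of the set of meridians in Thurston's boundary $\mathcal{PML}$ of $\mathcal T$. This is the limit set of the handlebody group [12].

**Theorem 1.4.** *Suppose that $g\geqslant4$. Let $\theta:\pi\to G$ factor through a representation of $\pi_1(V)$ which sends every non-trivial element to a loxodromic. There exists a continuous path $(x_t)_{t\geqslant0}$ in $\mathcal D$ such that, as $t\to\infty$:*

1. *$\mathrm{hol}(x_t)$ converges to $\theta$;*
2. *the accumulation set of $X(x_t)$ in $\mathcal T\cup\mathcal{PML}$ is exactly $\Lambda$;*
3. *every non-separating meridian is the shortest closed geodesic of $X(x_t)$ at arbitrarily large times; and*
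4. *modulo the mapping class group, the projective structures $x_t$ accumulate on every Schottky uniformisation of genus $g$. In particular, every tail of $X(x_t)$ is dense in moduli space.*

The hypothesis on $\theta$ holds for every Schottky representation of $\pi_1(V)$, and for almost every representation of $\pi_1(V)$. By (2), the path accumulates on laminations which cross one another. By (3), it pinches no fixed multicurve and converges to no ending lamination. The theorem is thus a negative answer to Problem 1.3, not a classification of all degenerations. Our argument does not cover genera $2$ and $3$.

The idea is as follows. Perturb a Schottky uniformisation so that the meridians have holonomy of size $1/n$, and then twist $n$ times about each curve of a cut system. The unmarked structure barely changes, but the marked holonomy changes by a definite amount, and can be brought back close to $\theta$. There are three difficulties:

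- The perturbation must satisfy the surface relation. We arrange this using high branches of the logarithm.
- The integer $n$ must increase along a continuous path. We obtain this from the monodromy of the logarithm.
- The twisting must be transferred from one cut system to another, with the holonomy staying close to $\theta$.

The closest earlier work is Baba's example in [1], which also uses a curve of nearly trivial holonomy. High powers of a Dehn twist are used to produce unexpected limits by Kerckhoff and Thurston [10]. The limiting motion used here is a linearised form of Goldman's twist flow [6].

Section 2 collects facts about Schottky uniformisations. Section 3 reduces the study of high twists to that of paths in a limiting space $N$. Section 4 constructs paths in $N$, and Section 5 uses them to increase and transfer the twisting. Theorem 1.4 is proved in Section 6.

## 2 - Schottky Uniformisations.

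### 2.1 Introduction.

From now on, $g\geqslant 4$ and $\theta$ is as in Theorem 1.4. We write $\mathfrak g=\mathfrak{sl}(2,\mathbb C)$, $\langle\xi,\eta\rangle=\frac12\mathrm{tr}(\xi\eta)$ and $H=\mathrm{diag}(1,-1)$. Thus $\xi^2=\langle\xi,\xi\rangle I$ for all $\xi\in\mathfrak g$. This section fixes notation for cut systems and recalls classical facts about Schottky groups and Dehn twists.

### 2.2 Cut Systems.

A **cut system** $a$ is a family of $g$ disjoint meridians $a_1,\dots,a_g$ which miss the base point and have connected complement. We choose standard generators $a_j,b_j$ of $\pi$, with $\prod_j[a_j,b_j]=1$, as follows. The loop $b_j$ crosses the $j$-th curve once and misses the others. The loop $a_j$ lies in the complement of the cut system and encircles the side of the $j$-th curve through which $b_j$ returns.

The Dehn twist $\tau_j$ about $a_j$ sends $b_j$ to $b_ja_j$ and fixes the other generators. All twists will have this handedness. The $b_j$ form a basis of $\pi_1(V)$, and we set
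$$B_j(x)=\mathrm{hol}(x)(b_j),\qquad t_j=\theta(b_j)=h_je^{v_jH}h_j^{-1},\qquad H_j=h_jHh_j^{-1},$$
where $\mathrm{Re}\,v_j>0$.

Two elements of $\theta(\pi)$ with a common fixed point commute, since their commutator has trace $2$. As $t_1,\dots,t_g$ form a free basis, their $2g$ fixed points are distinct. For the same reason, the fixed points of $t_1,\dots,t_{g-1}$ lie in distinct $\langle t_g\rangle$-orbits.

A **slide** replaces one curve, say $a_g$, by the third boundary curve $c$ of a neighbourhood of $a_g\cup\alpha\cup a_l$. Here $\alpha$ is an arc which joins $a_g$ to $a_l$ in the complement of the cut system, and the neighbourhood misses the base point. Up to isotopy and order, any two cut systems are related by slides [8].

We mark objects attached to the new cut system with a prime. Reversing $b_l$ if necessary, we suppose that $\alpha$ ends on the side of $a_l$ through which $b_l$ leaves. Then, in $\pi_1(V)$,
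$$b_j'=b_j\quad(j\neq l),\qquad b_l'=b_g^{\epsilon}b_l,\qquad\epsilon=\pm1.\tag{2.1}$$
For $j<g$, the loops $a_j$ and $a'_j$ are conjugate by an element of the kernel of $\pi\to\pi_1(V)$.

### 2.3 Thin Handles.

Let $\mathcal K\subset\mathcal D$ be the set of **Schottky uniformisations**. These are the $x$ for which every $a_j$ has holonomy $I$, the $B_j$ freely generate a Schottky group, and the developing map identifies $\Sigma$ with the quotient of its domain of discontinuity.

We use two consequences of Koebe's retrosection theorem and of quasiconformal deformation theory [2]. First, $X$ identifies $\mathcal K$, modulo conjugation and the signs of the $B_j$, with $\mathcal T$. Second, $B=(B_1,\dots,B_g)$ is a covering map from $\mathcal K$ onto the open set of Schottky $g$-tuples in $G^g$. Twists about meridians act as deck transformations.

For $h,k\in G$, the element $he^{vH}k^{-1}$ maps the exterior of the disc $k\{|z|\leqslant e^{-\mathrm{Re}\,v}\}$ onto the interior of the disc $h\{|z|\geqslant e^{\mathrm{Re}\,v}\}$. As $\mathrm{Re}\,v\to+\infty$, these discs shrink to the **feet** $p^-=k(0)$ and $p^+=h(\infty)$. For $t\in G$,
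$$\mathrm{tr}\big(t^{-1}he^{vH}k^{-1}\big)=e^{v}(k^{-1}t^{-1}h)_{11}+O(|e^{-v}|).\tag{2.2}$$
The coefficient of $e^v$ vanishes exactly when $p^+=t(p^-)$, and this zero is simple in $p^+$.

Klein's combination theorem gives two kinds of Schottky tuple.

**(T)** Every $B_j$ has the above form, and the $2g$ discs are disjoint. We call a point $x\in\mathcal K$ over $B$ **round** if each $a_j$ is isotopic to the corresponding circle. Round points exist over every such $B$.

**(T°)** $B_g$ is loxodromic, with quotient torus $E$. The other $B_j$ have the above form, and their discs project to disjoint embedded discs in $E$. The quotient surface is then $E$ with these discs removed and their boundaries glued. Here we call $x$ **round** if $a_1,\dots,a_{g-1}$ are isotopic to the corresponding circles.

Let $\Sigma^\circ$ be the torus with $2g-2$ marked points obtained by cutting $\Sigma$ along $a_1,\dots,a_{g-1}$ and collapsing each boundary circle. In case (T°), a round point $x$ induces a marking $m:\Sigma^\circ\to E$, which sends the marked points to the feet. The gluing description yields the following facts.

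**(F1)** Roundness persists along lifts of paths of such tuples, and $m$ follows by isotopy.

**(F2)** In case (T°), a round point is determined by $B$ and $m$ up to powers of $\tau_1,\dots,\tau_{g-1}$.

**(F3)** Increasing the parameter $v$ of $B_j$ by $2\pi i$ rotates the gluing through $4\pi$. For round $x$, this loop therefore lifts to a path from $x$ to $x\cdot\tau_j^{\pm2}$.

Over a compact family of configurations with distinct feet (respectively, feet distinct in $E$), condition (T) (respectively (T°)) holds once the real parts of the parameters $v$ are large enough. The imaginary parts play no role.

### 2.4 The Limit Set.

For $x$ in a compact subset of $\mathcal D$, the length of a fixed curve $\gamma$ on $X(x\cdot\prod_j\tau_j^{n_j})$ is
$$\sum_j|n_j|\,i(\gamma,a_j)\,\ell_{X(x)}(a_j)+O(1).\tag{2.3}$$
As $\max_j|n_j|\to\infty$, these surfaces therefore accumulate only on weighted sums of the $a_j$ (see [4] for Thurston's compactification).

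All such sums lie in $\Lambda$, since they are limits of images under multitwists of a meridian crossing every $a_j$. Conversely, weighted cut systems are dense in $\Lambda$. Indeed, every non-separating meridian belongs to a cut system, and a separating meridian is a limit of non-separating ones, obtained by twisting about it.

## 3 - High Powers of Dehn Twists.

### 3.1 Introduction.

In Sections 3 to 5, we fix open neighbourhoods $\mathcal U$ of $\theta$ in $\mathrm{Hom}(\pi,G)$ and $\mathcal V$ of $\Lambda$ in $\mathcal T\cup\mathcal{PML}$. We write $x\approx x'$ when $x$ and $x'$ are joined by a path in
$$\mathcal O=\{x\in\mathcal D:\mathrm{hol}(x)\in\mathcal U,\ X(x)\in\mathcal V\}.$$

Given a cut system $a$, define
$$\mu(B,\xi)=\sum_{j=1}^g\big(\xi_j-B_j\xi_jB_j^{-1}\big),\qquad N=\{(x,\xi)\in\mathcal K\times\mathfrak g^g:\mu(B(x),\xi)=0\}.$$
A product $f$ of twists about meridians acts on $N$ by $(x,\xi)\cdot f=(x\cdot f,\xi)$.

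A sequence $(x_n)$ in $\mathcal D$ **represents** $(x,\xi)\in N$ if
$$x_n\to x\qquad\text{and}\qquad n\log\mathrm{hol}(x_n)(a_j)\to\xi_j\ \text{ for all }j.$$
Every element of the kernel of $\pi\to\pi_1(V)$ is a product of conjugates of the $a_j^{\pm1}$. The corresponding limit thus exists for every such element and is determined by $(x,\xi)$. This identifies the spaces $N$ of different cut systems. For a slide of $a_g$, the identification satisfies $\xi'_j=\xi_j$ for $j<g$.

Set $D=\tau_1\cdots\tau_g$ and $D^\circ=\tau_1\cdots\tau_{g-1}$. For $(x,\xi)\in\mathcal K\times\mathfrak g^g$, let $L(x,\xi)$ be the representation
$$a_j\mapsto I,\qquad b_j\mapsto B_j(x)\exp(-\xi_j).$$
Define $L^\circ(x,\xi)$ in the same way, except that $b_g\mapsto B_g(x)$.

We write $y\sim y'$ when $y$ and $y'$ are joined by a path in $N\cap L^{-1}(\mathcal U)$. We define $\sim^\circ$ likewise, using $L^\circ$. Both relations are preserved by twists about meridians. The result of this section is the following.

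**Lemma 3.1.**

1. *Every $(x,\xi)\in N$ is represented by a sequence. If $\xi_g=0$, the sequence may be chosen with $\mathrm{hol}(x_n)(a_g)=I$.*
2. *Let $(x_n)$ and $(x'_n)$ represent $y$ and $y'$. If $y\sim y'$, then $x_n\cdot D^{-n}\approx x'_n\cdot D^{-n}$ for all large $n$. The same holds with $\sim^\circ$ and $D^\circ$.*
3. *Suppose further that $y\sim^\circ y'$ by a path on which $\xi_g=0$, and that $a_g$ has holonomy $I$ for all $x_n$ and $x'_n$. Then there is $n_0$ such that, for all $n\geqslant n_0$ and **all** $k\in\mathbb Z$,*
$$x_n\cdot (D^\circ)^{-n}\tau_g^k\approx x'_n\cdot(D^\circ)^{-n}\tau_g^k.$$

### 3.2 Proof of Lemma 3.1.

The function
$$F(\delta,\xi,B)=\delta^{-1}\log\prod_j[\exp(\delta\xi_j),B_j]$$
extends smoothly across $\delta=0$, where it equals $\mu(B,\xi)$. Let $\hat N$ be the set of $(\delta,\xi,x)\in\mathbb R\times\mathfrak g^g\times\mathcal D$ near $\{0\}\times N$ such that $\mathrm{hol}(x)(a_j)=\exp(\delta\xi_j)$ for all $j$ and $F(\delta,\xi,B(x))=0$. Since $\mathrm{hol}$ is a local homeomorphism, $\hat N$ is locally identified with $F^{-1}(0)$.

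When $B$ is Schottky, no non-zero element of $\mathfrak g$ commutes with both $B_1$ and $B_2$. Hence $\mu(B,\cdot)$ is surjective, even as a function of $(\xi_1,\xi_2)$ alone. Near $N$, the set $\hat N$ is therefore a manifold on which $\delta$ is a submersion. The same is true of $\hat N\cap\{\xi_g=0\}$. Evaluating local sections at $\delta=1/n$ proves (1).

The map which sends $(\delta,\xi,x)$ to the representation
$$a_j\mapsto\exp(\delta\xi_j),\qquad b_j\mapsto B_j(x)\exp(-\xi_j)$$
is continuous on $\hat N$. It equals $L$ when $\delta=0$, and $\mathrm{hol}(x\cdot D^{-n})$ when $\delta=1/n$.

Cover the path from $y$ to $y'$ by finitely many relatively compact product charts for $\delta$, on which this map takes values in $\mathcal U$. For large $n$, we may then join $x_n$ to $x_n'$ in the fibre $\delta=1/n$ without leaving these charts. Apply $D^{-n}$ to this path. Its holonomy stays in $\mathcal U$. By Section 2.4, its conformal structure stays in $\mathcal V$ when $n$ is large. The argument for $D^\circ$ is the same, and (2) follows.

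For (3), we work in $\hat N\cap\{\xi_g=0\}$. There $a_g$ has holonomy $I$, so $\tau_g^k$ does not change the holonomy. The conclusion of Section 2.4 is uniform in $k$. $\square$

## 4 - Solving the Constraint.

### 4.1 Introduction.

Paths along which $L=\theta$ are easy to write down, by taking logarithms of $t_j^{-1}B_j$. They rarely satisfy $\mu=0$. In this section, we show that two of the handles can absorb the error. We number these $1$ and $2$, although any two indices will do, provided that for $L^\circ$ they differ from $g$.

Conjugate so that $H_1=H$, and write
$$t_2^{-1}=\begin{pmatrix}*&\beta\\ \gamma&*\end{pmatrix},\qquad B_2=\begin{pmatrix}*&q\\ r&*\end{pmatrix}.$$
Since $t_2$ fixes neither $0$ nor $\infty$, we have $\beta\gamma\neq0$. Let $Y\subset G^g$ be the set of tuples for which $B_1$ is diagonal, $B_1\neq\pm I$, and $\gamma q=\beta r\neq0$. This is a connected complex manifold. The condition on $B_2$ holds whenever $B_2\neq\pm I$ commutes with $t_2$, since $B_2$ is then a linear combination of $I$ and $t_2^{-1}$.

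**Lemma 4.1.** *Let $(x(s),\zeta(s))_{s\in[0,1]}$ be a path in $\mathcal K\times\mathfrak g^g$ along which*
$$L=\theta,\qquad B\in Y,\qquad \mathrm{tr}(t_2^{-1}B_2)\neq\pm2,\qquad\zeta_1\in\mathbb CH.$$
*Write $\zeta_2=wK$ continuously, with $K^2=I$. Let $k_2$ be a sufficiently large integer, and then let $k_1$ be a sufficiently large integer. There is a path $(\tilde x(s),\xi(s))$ in $N\cap L^{-1}(\mathcal U)$ such that:*

1. *$\tilde x$ is as close to $x$ as we wish, and $\xi_j=\zeta_j$ for $j\geqslant3$; and*
2. *wherever $\mu(B,\zeta)=0$ and $K$ commutes with $B_2$, we have $\tilde x=x$, $\xi_1=\zeta_1+2\pi ik_1H$ and $\xi_2=\zeta_2+2\pi ik_2K$.*

*The same holds with $L^\circ$ in place of $L$.*

**Proposition 4.2.** *Let $(x(s),\zeta(s))$ be a path in $\mathcal K\times\mathfrak g^g$ whose endpoints $y$ and $y'$ lie in $N$, and along which $L=\theta$. Suppose that, for $j=1,2$, we have $\zeta_j=w_jH_j$, where $w_j$ is constant and $\mathrm{Re}\,w_j>0$. Suppose also that every tuple of the path remains Schottky when imaginary numbers are added to $w_1$ and $w_2$ in $B_j=t_je^{w_jH_j}$. Then $y\sim y'$.*

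*The same holds with $L^\circ$ and $\sim^\circ$. If $\zeta_g$ vanishes identically, then so does $\xi_g$ along the connecting path.*

### 4.2 Proofs.

**Proof of Lemma 4.1.** We first use the second handle to remove the $H$-component of $\mu$.

For small $z\in\mathbb C$, replace $B_2$ by $B_2^z=e^{zH}B_2e^{-zH}$. Extend $w$ and $K$ holomorphically in $z$ so that
$$t_2^{-1}B_2^z=\exp(wK)=\cosh w+K\sinh w.$$
The trace hypothesis gives $\sinh w\neq0$. The function
$$f(z)=\mathrm{tr}(t_2^{-1}B_2^z)=\mathrm{const}+\gamma qe^{2z}+\beta re^{-2z}$$
has a non-degenerate critical point at $0$, because $B\in Y$. On the other hand,
$$f'(z)=\mathrm{tr}\Big(t_2^{-1}B_2^z\big((B_2^z)^{-1}HB_2^z-H\big)\Big)=-2\sinh w\,\big\langle H,K-B_2^zK(B_2^z)^{-1}\big\rangle.$$

Set $\xi_2=(w+2\pi ik_2)K$, and $\xi_j=\zeta_j$ for $j\geqslant3$. Let $\nu(s,z)$ be the sum of the resulting terms of $\mu$ with $j\geqslant2$. Then
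$$\langle H,\nu\rangle=R(s,z)-\pi ik_2\frac{f'(z)}{\sinh w},$$
where $R$ is continuous, holomorphic in $z$ and independent of $k_2$. By Rouché's theorem, for large $k_2$ this has a unique zero $z(s)$ in a fixed small disc about $0$. This zero is continuous in $s$ and tends uniformly to $0$ as $k_2\to\infty$. Let $\tilde x(s)$ be the lift, close to $x(s)$, of the tuple with $B_2$ replaced by $B_2^{z(s)}$.

We now use the first handle to remove the rest. We have $\nu\in H^\perp$, and $1-\mathrm{Ad}(B_1)$ is invertible on $H^\perp$. Define $\eta(s)\in H^\perp$ by $\eta-B_1\eta B_1^{-1}=-\nu$. Writing $\zeta_1=uH$, set
$$\xi_1=(u+2\pi ik_1)H+\eta.$$
Then $(\tilde x,\xi)\in N$, and $L(\tilde x,\xi)(b_j)=t_j$ for $j\geqslant2$.

It remains to check $b_1$. We have $\xi_1^2=\omega^2I$, where $\omega^2=(u+2\pi ik_1)^2+\langle\eta,\eta\rangle$. Since $\eta$ does not depend on $k_1$,
$$\omega=u+2\pi ik_1+O(1/k_1),\qquad \xi_1/\omega=H+O(1/k_1).$$
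Consequently
$$\exp\xi_1=\cosh\omega+(\xi_1/\omega)\sinh\omega\longrightarrow e^{uH}$$
uniformly in $s$. Thus $L(\tilde x,\xi)\in\mathcal U$ for large $k_1$.

At a point as in (2), $\nu(s,0)=0$. Hence $z(s)=0$ and $\eta(s)=0$, as required. The proof for $L^\circ$ is identical. $\square$

**Proof of Proposition 4.2.** Lemma 4.1 applies, with $K=H_2$. Let $k_1$ and $k_2$ be the integers that it provides. For $\sigma\in[0,1]$, add $2\pi i\sigma k_j$ to $w_j$, for $j=1,2$, both in $\zeta_j$ and in $B_j$. By hypothesis, this gives a square of Schottky tuples, parametrised by $(s,\sigma)$. We lift it to $\mathcal K$, extending $x(s)$.

Along the sides $s=0$ and $s=1$, we have $\mu=0$ and $L=\theta$. The side $\sigma=1$ is another lift of the original path of tuples, and the construction of Lemma 4.1 joins its endpoints in $N\cap L^{-1}(\mathcal U)$. Concatenating these three paths joins $y$ to $y'$. The coordinates $\zeta_j$ with $j\geqslant3$ are never modified. $\square$

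## 5 - Twisting and Sliding.

### 5.1 Introduction.

A point $(x,\xi)\in\mathcal K\times\mathfrak g^g$ is **diagonal** if there are $w_1,\dots,w_g\in\mathbb C$ such that
$$\xi_j=w_jH_j,\qquad B_j(x)=t_je^{w_jH_j}=h_je^{(v_j+w_j)H}h_j^{-1}.$$
Diagonal points lie in $N$ and satisfy $L=\theta$. We use two kinds.

- An **$a$-point** is a diagonal point which is round of type (T), with $\mathrm{Re}\,w_j>0$ for all $j$.
- An **$a^\circ$-point** is a diagonal point which is round of type (T°), with $w_g=0$ and $\mathrm{Re}\,w_j>0$ for $j<g$. It also satisfies $L^\circ=\theta$.

Increasing the positive real parts moves either kind of point through points of the same kind. We may therefore always take these real parts as large as required. This section proves the following three results.

**Proposition 5.1.** *If $y$ is an $a$-point, then $y\sim y\cdot\tau_l^2$ for all $l$. If $y$ is an $a^\circ$-point, then $y\sim^\circ y\cdot\tau_l^2$ for all $l<g$, by a path on which $\xi_g=0$.*

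**Proposition 5.2.** *If $y$ is an $a$-point, then $\{X(x):(x,\xi)\sim y\}$ is dense in $\mathcal T$.*

**Proposition 5.3.** *Let $y$ be an $a$-point, and let $a'$ be obtained from $a$ by a slide which replaces $a_g$ by $c$. There exist an $a'$-point $y'$, an $a^\circ$-point $y_1$ and an $(a')^\circ$-point $y_1'$, all independent of $\mathcal U$, such that:*

1. *$y\sim y_1$ with respect to $a$, and $y'\sim y'_1$ with respect to $a'$; and*
2. *$y_1\cdot\tau_g^k\sim^\circ y'_1\cdot\tau_c^k$ for every even $k$.*

### 5.2 Twisting.

**Proof of Proposition 5.1.** Since $g\geqslant4$, there are two indices different from both $l$ and $g$. We use them in Proposition 4.2 and move only the $l$-th handle.

Choose $p\in\hat{\mathbb C}$ such that $p$, $t_l(p)$ and the feet of the other handles are distinct. In the second case, we require them to be distinct in $E$. This is possible because $t_l\notin\langle t_g\rangle$.

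Move the feet $(p^-,p^+)$ of $B_l$ until $p^-=p$ and $p^+$ is close to $t_l(p)$, avoiding the complex curve $p^+=t_l(p^-)$. Let $p^+$ turn once around a small circle about $t_l(p)$. Then return along the same path. When the handles are thin enough, this is a null-homotopic loop of Schottky tuples. It therefore lifts to a closed loop in $\mathcal K$.

By (2.2), $\mathrm{tr}(t_l^{-1}B_l)$ has modulus greater than $2$ along the loop and winds once around $0$. Hence the logarithm $\zeta_l$ of $t_l^{-1}B_l$ continues along the loop, and returns with $w_l$ replaced by $w_l\pm2\pi i$. Proposition 4.2 joins $y$ to the point with the same $x$ and this new value of $w_l$.

Finally, bring $w_l$ back to its original value through diagonal points. By (F3), we arrive at $y\cdot\tau_l^{\pm2}$. The sign is immaterial, because $\sim$ and $\sim^\circ$ are invariant under $\tau_l$. $\square$

### 5.3 Reaching Every Uniformisation.

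**Proof of Proposition 5.2.** Write $y=(x_0,\xi)$ and fix $X_1\in\mathcal T$. Choose a path in $\mathcal K$ from $x_0$ to a point over $X_1$. Conjugate it continuously, starting from the identity, so that $B_1$ stays diagonal. Two Schottky generators have no common fixed point, so $qr\neq0$. A further continuous conjugation by diagonal matrices then gives $\gamma q=\beta r$. The path now lies over $Y$.

The equations $\mathrm{tr}(t_j^{-1}B_j)=\pm2$, for $j\geqslant2$, define a proper analytic subset of $Y$ which does not contain $B(x_0)$. We perturb the path over $Y$, keeping $x_0$ fixed, so as to avoid this subset. The logarithms $\zeta_j$ of $t_j^{-1}B_j$ then continue along the path, with $\zeta_1\in\mathbb CH$.

Lemma 4.1 gives a path in $N\cap L^{-1}(\mathcal U)$ which ends over a point as close to $X_1$ as we wish. It starts at the $a$-point over $x_0$ with $w_j$ replaced by $w_j+2\pi ik_j$ for $j=1,2$. By (F3) and Proposition 5.1, this point is equivalent to $y$. $\square$

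### 5.4 Sliding.

**Proof of Proposition 5.3.** We use the notation of (2.1). Only the $l$-th and $g$-th handles will move. Since $g\geqslant 4$, two others remain available for Proposition 4.2.

*Step 1: the choice of $y'$.* Take the real parts of all the $w_j$ large. The marking $m$ of $y$ sends $a_g$ to a round circle $C$ in the quotient torus of $B_g$.

If we forget the two feet of the $l$-th handle, then $a_g$ and $c$ become isotopic in $\Sigma^\circ$. Thus $m$ is isotopic, relative to the other feet, to a marking $m'$ which sends $c$ to $C$ and the two forgotten feet to the fixed points of $t'_l$. Let $y'$ be an $a'$-point with marking $m'$, with $w'_j=w_j$ for $j\neq l$, and with $v'_l+w'_l=v_l+w_l$.

*Step 2: shortening the last handle.* Consider the values of $w_g$ for which two feet of $y$, or two feet of $y'$, of handles other than the last, lie in the same $\langle B_g\rangle$-orbit. They form a closed discrete subset of the half plane $\mathrm{Re}(v_g+w_g)>0$. By Section 2.2, this subset does not contain $0$.

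Move $w_g$ to $0$ in its complement. If the other handles are thin enough, condition (T°) holds throughout. We obtain diagonal paths from $y$ and $y'$ to an $a^\circ$-point $y_1$ and an $(a')^\circ$-point $y'_1$. This gives (1). The markings of $y_1$ and $y_1'$, which we still denote by $m$ and $m'$, remain isotopic relative to the feet of the handles other than the $l$-th.

*Step 3: moving the $l$-th handle.* This isotopy moves the two feet of the $l$-th handle in $E$. Lift their motion to $\hat{\mathbb C}$, starting from the fixed points of $t_l$. The sliding foot changes fundamental annulus according to (2.1), and the other foot does not. The lifted motion therefore ends at
$$p^-=h'_l(0),\qquad p^+=t_g^{-\epsilon}h'_l(\infty).$$
After a small perturbation, it avoids the curve $p^+=t_l(p^-)$.

Point stabilisers in $G$ are connected. We may thus realise this motion by a path
$$B_l(s)=h(s)e^{(v_l+w_l)H}k(s)^{-1},$$
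where $(h,k)$ runs from $(h_l,h_l)$ to $(t_g^{-\epsilon}h'_l,h'_l)$. These choices do not depend on how thin the first $g-1$ handles are, so we may suppose that (T°) holds along the path.

The lift to $\mathcal K$ ends at a point with the same holonomy and the same marking $m'$ as $y'_1$. By (F2), the two differ by powers of $\tau_1,\dots,\tau_{g-1}$. By (2.2), the logarithm $\zeta_l$ of $t_l^{-1}B_l=(t'_l)^{-1}B'_l$ continues along the path. It ends in $(w'_l+2\pi i\mathbb Z)H'_l$.

Apply the same twists, and the same change of $w'_l$, to both $y'$ and $y'_1$. This preserves their types and property (1), and the path now ends at $y_1'$ in all coordinates except $\xi_g$. That coordinate does not enter into $L^\circ$, so we interpolate it linearly. Proposition 4.2 yields
$$y_1\sim^\circ y'_1.\tag{5.1}$$

*Step 4: transferring the twist.* In $\Sigma^\circ$, the curves $a_g$ and $c$ bound an annulus which contains exactly one foot. Starting from $y_1$, move this foot once around the annulus. The core of the annulus has trivial holonomy, so this motion lifts to a loop in $\hat{\mathbb C}$. We choose it to avoid $t_l(p^-)$.

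The motion changes $m$ by the point-pushing map $(\tau_c\tau_g^{-1})^{\pm1}$. It changes $w_l$ by a multiple of $2\pi i$, which we undo using (F3). By (F2) and Proposition 4.2, there is an integer $j$ such that
$$y_1\sim^\circ y_1\cdot(\tau_c\tau_g^{-1})^{\pm1}\tau_l^{j}.$$
These twists commute. Applying this relation twice and using Proposition 5.1, we obtain $y_1\sim^\circ y_1\cdot(\tau_c\tau_g^{-1})^2$. Together with (5.1), this gives, for even $k$,
$$y_1\cdot\tau_g^k\sim^\circ y_1\cdot\tau_c^k\sim^\circ y_1'\cdot\tau_c^k.\qquad\square$$

## 6 - Constructing the Path.

### 6.1 Introduction.

We now attach a component of $\mathcal O$ to each $a$-point, and show that one component serves for all cut systems. The path is then obtained by shrinking $\mathcal U$ and $\mathcal V$.

### 6.2 A Single Component.

Let $y$ be an $a$-point, represented by $(x_n)$. The sequence $(x_{n+2}\cdot D^{-2})$ represents $y\cdot D^{-2}$, which is equivalent to $y$ by Proposition 5.1. By Lemma 3.1, for large $n$,
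$$x_n\cdot D^{-n}\approx x_{n+2}\cdot D^{-n-2}.$$
The points $x_n\cdot D^{-n}$, for large even $n$, thus lie in a single path component $Z(y)$ of $\mathcal O$. By the same lemma, we obtain the same component from any sequence representing any point equivalent to $y$.

**Proposition 6.1.** *With the notation of Proposition 5.3, $Z(y)=Z(y')$.*

**Proof.** Represent $y_1$ by a sequence $(x_n)$ for which $a_g$ has holonomy $I$. Represent $y'_1$ by a sequence $(x'_n)$ for which $c$ has holonomy $I$. The multitwist $D^\circ$ is the same for both cut systems, and $D=D^\circ\tau_g$, $D'=D^\circ\tau_c$.

Apply Proposition 5.1 and Lemma 3.1(3) to the sequences $(x_n)$ and $(x_{n+2}\cdot(D^\circ)^{-2})$, and likewise to $(x_n')$. We obtain $n_0$ such that, for all even $n\geqslant k\geqslant n_0$,
$$x_k\cdot D^{-k}\approx x_n\cdot(D^\circ)^{-n}\tau_g^{-k},\qquad x'_k\cdot(D')^{-k}\approx x'_n\cdot(D^\circ)^{-n}\tau_c^{-k}.\tag{6.1}$$
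By Proposition 5.3(1), we may fix an even $k\geqslant n_0$ so large that the left hand sides lie in $Z(y)$ and $Z(y')$ respectively.

The twist $\tau_g$ does not change the holonomy of $x_n$, and $\tau_c$ does not change that of $x'_n$. Hence $(x_n\cdot\tau_g^{-k})$ and $(x'_n\cdot\tau_c^{-k})$ represent $y_1\cdot\tau_g^{-k}$ and $y'_1\cdot\tau_c^{-k}$. By Proposition 5.3(2) and Lemma 3.1(2), the right hand sides of (6.1) are joined in $\mathcal O$ for large $n$. $\square$

### 6.3 Proof of Theorem 1.4.

Fix a cut system $a$ and an $a$-point $y$. Choose decreasing bases of neighbourhoods $\mathcal U_\nu$ of $\theta$ and $\mathcal V_\nu$ of $\Lambda$. Let $Z_1\supset Z_2\supset\cdots$ be the corresponding components $Z(y)$.

By Propositions 5.3 and 6.1, every isotopy class of cut systems has a representative $a^*$, with an $a^*$-point $y^*$, such that $Z(y^*)=Z_\nu$ at every level $\nu$.

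Fix $\nu$ and $a^*$, and let $D^*$ be the multitwist of $a^*$. By Proposition 5.2 and Lemma 3.1, for a set of $x\in\mathcal K$ whose image in $\mathcal T$ is dense, there is a sequence $x_n\to x$ such that
$$x_n\cdot(D^*)^{-n}\in Z_\nu\qquad\text{for all large even }n.$$
This has three consequences.

- By (2.3), the conformal structures of these points converge to $\sum_j\ell_{X(x)}(a^*_j)\,a^*_j$. The lengths of the $a_j^*$ take all positive values on $\mathcal T$. By Section 2.4, the closure of $X(Z_\nu)$ therefore contains $\Lambda$.
- We may choose $x$ so that any given $a_j^*$ is its unique shortest geodesic, and $D^*$ preserves this curve. Every non-separating meridian is therefore shortest at some point of $Z_\nu$.
- Modulo the mapping class group, these points converge to $x$. Every Schottky uniformisation of genus $g$ can be marked so as to lie in $\mathcal K$. Each one therefore lies in the closure of $Z_\nu$ modulo the mapping class group.

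Make a list consisting of a countable dense subset of $\Lambda$, all non-separating meridians, and a countable dense set of Schottky uniformisations, with each entry repeated infinitely often. Choose $z_\nu\in Z_\nu$ according to the $\nu$-th entry. If this entry is one of the listed non-separating meridians, we require it to be shortest on $X(z_\nu)$. Otherwise, we require $z_\nu$ to approximate it to within $1/\nu$, for fixed metrics on the spaces concerned.

Join $z_\nu$ to $z_{\nu+1}$ inside $Z_\nu$, and let $(x_t)$ be the concatenation of these paths. This path eventually stays in every $Z_\nu$. Its holonomy therefore converges to $\theta$, and $X(x_t)$ accumulates only on $\Lambda$. The choice of the $z_\nu$ gives the remaining assertions. $\square$
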